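\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\R}{\mathcal{R}}
\newcommand{\rplus}{+_{\R}}
\newcommand{\D}{\Delta}

\title{\vspace{-3ex}An elementary proof of Ouyang's bounds for restricted sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-8ex}

\begin{abstract}
Let $A,B\subseteq\Fp$, and let $A\rplus B$ consist of the sums $a+b$ with $(a,b)$ outside a relation $\R\subseteq A\times B$ of maximum degree $\D$. Ouyang proved that $|A\rplus B|\ge|A|+|B|-1-2\D$ when $|A|+|B|\le(1-\eps)p$ and either $|A|/\D$ or $p$ is large. For $\D=1$ this is a conjecture of Lev in that range. The proof relies on stability theorems of Bollob\'as, Leader and Tiba, and through them on the arithmetic removal lemma and a $3k-4$ theorem modulo $p$.

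We give a short proof of this theorem, and of its companion for relations of bounded degree on the smaller set only. Beyond counting, it uses just the Cauchy--Davenport theorem and Parseval's identity. The constants are explicit, and they yield Lev's conjecture for large $p$ and $|A|+|B|\le p-10^5p^{7/8}$.
\end{abstract}

\section{Introduction}

For non-empty $A,B\subseteq\Fp$, the Cauchy--Davenport theorem gives $|A+B|\ge\min\{p,|A|+|B|-1\}$. Forbidding the sums $a+a$ lowers the term $|A|+|B|-1$ by at most $2$. This is the Erd\H{o}s--Heilbronn problem, settled by algebraic methods in \cite{DH94,ANR96}. Lev \cite{Lev00} asked what happens when the forbidden pairs have no algebraic description.

\begin{definition}[Restricted sumset]
For subsets $A,B$ of $\Fp$ or $\Z$ and a set $\R\subseteq A\times B$ of forbidden pairs, put
\[ A\rplus B=\{a+b : (a,b)\in(A\times B)\setminus\R\}. \]
The \emph{degree} of an element of $A$, or of $B$, is its degree in the bipartite graph $\R$.
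\end{definition}

\begin{conjecture}[Lev \cite{Lev00}, the case $|A|+|B|\le p$]\label{conj:lev}
If $A,B\subseteq\Fp$ are non-empty, $|A|+|B|\le p$, and $\R$ is a matching, then $|A\rplus B|\ge|A|+|B|-3$.
\end{conjecture}

Lev \cite{Lev09} obtained this bound when $1<|A|<p/2$ and $|B|<\min\{\sqrt{p/8},\,c|A|/\log|A|\}$. Bollob\'as, Leader and Tiba \cite{BLT22} obtained it for large sets $A=B$ of size below $(1-\eps)p/2$. Ouyang \cite{Ouy25} then covered the range $|A|+|B|\le(1-\eps)p$ for large $p$, and treated relations of any bounded degree.

The proof in \cite{Ouy25} combines three theorems from \cite{BLT22} with the Pl\"unnecke--Ruzsa inequality and the rectification theorem of Green and Ruzsa \cite{GR06}. In turn, \cite{BLT22} depends on Grynkiewicz's $3k-4$ theorem modulo $p$ and on Shao's almost-all Balog--Szemer\'edi--Gowers theorem, which comes from the arithmetic removal lemma. The proof given here needs none of these results, and quotes no inverse theorem.

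\subsection{Results}

Throughout, $A$ and $B$ are finite and non-empty, and $\D\ge1$ is an integer. As in \cite{Ouy25}, the aim is to reduce to the following easy statement about integers, whose short proof we shall repeat.

\begin{theorem}[$\Z$ case, {\cite[Theorem 1.5]{Ouy25}}]\label{thm:Z}
Let $A,B\subseteq\Z$ with $|B|\le|A|$.

(i) If all degrees on $B$ are at most $\D$, then $|A\rplus B|\ge|A|+|B|-3\D$.

(ii) If all degrees on $A$ and $B$ are at most $\D$, then $|A\rplus B|\ge|A|+|B|-1-2\D$.
\end{theorem}

The next two theorems are the main results of \cite{Ouy25}, with new constants.

\begin{theorem}[$\Fp$ case, small $B$]\label{thm:small}
Let $A,B\subseteq\Fp$ with $|B|\le|A|$. Assume that $|A|\ge10^{19}\D$ or $p>16^{10^{19}\D}$.

(i) If all degrees on $B$ are at most $\D$ and $p-|A|-|B|\ge10^4\D|B|$, then
\[ |A\rplus B|\ge|A|+|B|-3\D. \]

(ii) If all degrees on $A$ and $B$ are at most $\D$ and $p-|A|-|B|\ge10^4|B|$, then
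\[ |A\rplus B|\ge|A|+|B|-1-2\D. \]
\end{theorem}

\begin{theorem}[$\Fp$ case]\label{thm:main}
Let $0<\eps<1$ and $\beta=10^{34}\eps^{-8}$. Let $A,B\subseteq\Fp$ with $|A|+|B|\le(1-\eps)p$, and let all degrees on $A$ and $B$ be at most $\D$. If $|A|\ge\beta\D$ or $p>16^{\beta\D}$, then
\[ |A\rplus B|\ge|A|+|B|-1-2\D. \]
\end{theorem}

Theorem~\ref{thm:main} is \cite[Theorem 1.7]{Ouy25} with an explicit $\beta$. Theorem~\ref{thm:small} implies \cite[Theorem 1.6]{Ouy25}, including its constants. Indeed, that theorem assumes $|A|+|B|\le(1-\eps)p$ and $|B|\le c_\eps p$, where $c_\eps<(8M)^{-24M^4}$ for a number $M>\max\{\D,10^{19}/\eps\}$. Hence $p>16^{M^2}|B|$ with $M^2>10^{19}\D/\eps$, which gives both $p>16^{10^{19}\D}$ and $\eps p\ge10^4\D|B|$.

The constants also give the following. Part (i) answers a question raised in \cite{Ouy25}.

\begin{corollary}\label{cor}
(i) There is an absolute constant $c$ such that $|A\rplus B|\ge|A|+|B|-3$ whenever $A,B\subseteq\Fp$, $|B|\le|A|$, $|A|+c|B|\le p$, and all degrees on $B$ are at most $1$.

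(ii) For large $p$, Conjecture~\ref{conj:lev} holds whenever $|A|+|B|\le p-10^5p^{7/8}$.
\end{corollary}

Our proof studies the set $S=A\rplus B$ itself. If $S$ is small, we find a small set $X$ such that $S$ is nearly invariant under all differences of $X$ (Lemma~\ref{lem:shrink}). Any set with this property is close to an arithmetic progression (Lemma~\ref{lem:interval}). The complement of the progression tells us where to cut $\Fp$ open and pass to $\Z$. We never compare $S$ with an unrestricted sumset, which is why no removal lemma is needed.

Several ideas are borrowed. The closest precedent is Lev \cite{Lev09}, who applied near-invariance to restricted sumsets and passed to $\Z$ by cutting at a gap of $A$. The plan of shrinking one summand, finding a character, and transferring the structure back appears in Tao's inverse theorem for Kneser's inequality \cite{Tao17}. We shrink by the Dyson transform, used as in Pollard \cite{Pol74}. In Lemma~\ref{lem:interval}, the use of a large Fourier coefficient follows \cite{GR06}, and the subgroup argument with threshold $3/2$ goes back to Freiman. Reduction modulo the diameter is a standard device, used also in \cite{BLT22}.

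\paragraph{Notations.}
The number $p$ is prime. An \emph{interval} in $\Fp$ is a set of consecutive residues, and $\|d\|$ is the least absolute value of an integer representing $d\in\Fp$. To \emph{dilate} is to multiply all sets under discussion by the same non-zero residue. We write $\oplus$ for symmetric difference, and $hD$ for the $h$-fold sumset of $D$.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} collects the basic tools. All proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:remarks} describes what the method leaves open.

\section{Preliminaries}\label{sec:prelim}

We work with the following concrete form of rectifiability.

\begin{definition}[Rectifiability]
A pair $A,B\subseteq\Fp$ is \emph{rectifiable} if, after dilating and then translating each set, we have $A\subseteq[0,u]$ and $B\subseteq[0,v]$ with $u+v<p$.
\end{definition}

In that position two sums agree modulo $p$ only if they agree in $\Z$. So Theorem~\ref{thm:Z} applies to every rectifiable pair.

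For $S\subseteq\Fp$ we measure near-invariance by the function of Erd\H{o}s and Heilbronn \cite{EH64},
\[ \lambda_S(d)=|(S+d)\setminus S|=\tfrac12|S\oplus(S+d)|. \]
The second expression shows that $\lambda_S$ is even and subadditive, that it is unchanged when $S$ is replaced by its complement, and that $\lambda_{S'}\le\lambda_S+|S\oplus S'|$. For an interval $I$ we have $\lambda_I(d)=\min\{\|d\|,|I|,p-|I|\}$. Finally, if $U+x$ and $U+x'$ each have at most $\tau$ elements outside $S$, then
\begin{equation}\label{eq:two}
\lambda_S(x-x')\le|(S-x')\setminus U|+|U\setminus(S-x)|\le|S|-|U|+2\tau.
\end{equation}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:Z}, following \cite{Ouy25}]
Fix $a\in A$. The sums $a'+\min B$ with $a'<a$, the elements of $a+B$, and the sums $a'+\max B$ with $a'>a$ are $|A|+|B|-1$ distinct integers. If $\min A$ has degree at most $\D$, take $a=\min A$; then at most $2\D$ of the pairs used are forbidden. This proves (ii), and also (i) in this case. Otherwise some $a$ has degree at most $\D-1$, because the average degree on $A$ is at most $\D$. For this $a$, at most $3\D-1$ of the pairs are forbidden.
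\end{proof}

Very small sets are handled by Dirichlet's pigeonhole argument, again as in \cite{Ouy25}.

\begin{lemma}\label{lem:tiny}
If $p>4^{|A|+|B|}$, then $(A,B)$ is rectifiable.
\end{lemma}

\begin{proof}
Split $[0,p)$ into four equal half-open parts. There are distinct $y,z\in\Fp$ such that $yx$ and $zx$ lie in the same part for every $x\in A\cup B$. Dilating by $y-z$ moves $A\cup B$ into $(-p/4,p/4)$.
\end{proof}

The next lemma is the source of all the structure that we need.

\begin{lemma}\label{lem:interval}
Let $S,X\subseteq\Fp$ with $|X|=k+1\ge2$ and $\min\{|S|,p-|S|\}\ge1000k$. Suppose that $\lambda_S\le1.1k$ on $X-X$. Then, after dilating, there is an interval $I$ with $|S\oplus I|\le22k$.
\end{lemma}

\begin{proof}
Passing to the complement if necessary, assume that $N=|S|\le p/2$. Write $\lambda=\lambda_S$, $t=1.1k$ and $D=X-X$.

\textbf{Step 1:} \emph{$X$ lies in a short interval.}
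Let $h=\lfloor N/(5k)\rfloor\ge N/(6k)$. Subadditivity gives $\lambda\le N/4$ on $hD$, and the Cauchy--Davenport theorem gives $|hD|\ge\min\{p,2hk+1\}\ge N/3$. Thus the function
\[ d\mapsto|S\cap(S+d)|-N^2/p=N-\lambda(d)-N^2/p \]
is at least $N/4$ at $N/3$ or more points. Put $\widehat S(\xi)=\sum_{s\in S}e^{2\pi i\xi s/p}$. The Fourier transform of the function above is $|\widehat S(\xi)|^2$ at $\xi\ne0$, and vanishes at $0$. By Parseval's identity,
\[ \sum_{\xi\ne0}|\widehat S(\xi)|^4\ge\frac{pN^3}{48}\qquad\text{and}\qquad\sum_{\xi\ne0}|\widehat S(\xi)|^2\le pN. \]
So $|\widehat S(\xi)|\ge N/7$ for some $\xi\ne0$, and after dilating $\xi=1$. For every $d\in\Fp$ we now have
\begin{equation}\label{eq:fourier}
\lambda(d)\ge\tfrac12|\widehat S(1)|\,|1-e^{2\pi id/p}|\ge\frac{2N\|d\|}{7p}.
\end{equation}
In particular $\|d\|<p/200$ on $D$. After translating $X$, we may regard it as a set of integers with minimum $0$ and maximum $\ell\le p/100$, and $D$ as a subset of $[-\ell,\ell]$.

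\textbf{Step 2:} \emph{After a further dilation, $\lambda\le2t$ on $[0,\ell)$.}
Let $D'\subseteq D$ contain one element from each class modulo $\ell$ that meets $D$. Choose a multiple $L$ of $\ell$ in $[p/4,p/2]$, and let $G=\{x\in S:x+L\notin S\}$. By \eqref{eq:fourier}, $|G|=\lambda(L)\ge N/14\ge10t$. We count the pairs $(x,d)\in G\times D'$ such that
\[ x+d\in S\qquad\text{and}\qquad x+L+d\notin S. \]
For fixed $d$, each of the two conditions fails for at most $\lambda(d)\le t$ elements $x\in G$. So there are at least $|D'|(|G|-2t)$ pairs.

Now fix $x$. For each counted $d$, the progression $x+d,\,x+d+\ell,\dots,x+d+L$ contains some $y\in S$ with $y+\ell\notin S$. These progressions are pairwise disjoint in $\Fp$, because the elements of $D'$ are incongruent modulo $\ell$ and $L+2\ell<p$. There are only $\lambda(\ell)\le t$ such points $y$, so there are at most $t|G|$ pairs in all. Comparing the two counts gives $|D'|\le5t/4<3k/2$.

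Let $\bar X$ and $\bar D$ be the images of $X$ and $D$ in $\Z/\ell\Z$, so that $|\bar X|=k$ and $|\bar D|<3k/2$. If $d=x-x'$ with $x,x'\in\bar X$, then
\[ |\bar X\cap(\bar X+d)|=|(\bar X-x)\cap(\bar X-x')|\ge2k-|\bar D|>k/2. \]
Hence for any $d,d'\in\bar D$ the sets $\bar X+d$ and $\bar X+d'$ meet, which means that $d-d'\in\bar D$. So $\bar D$ is a subgroup $g\Z/\ell\Z$ with $g\mid\ell$, and $X\subseteq g\Z$. Dilate by $g^{-1}$ and rename $\ell/g$ as $\ell$. Now $D$ meets every class modulo $\ell$, so each $d\in[0,\ell)$ lies in $D$ or in $D+\ell$. As $\ell\in D$, this gives $\lambda(d)\le2t$.

\textbf{Step 3:} \emph{$S$ is close to an interval.}
Let $f(x)=\frac1\ell\sum_{d=0}^{\ell-1}1_S(x+d)$. Step 2 and the inequality $\ell\ge k$ give
\[ \sum_{x\in\Fp}|f(x)-1_S(x)|\le4t=4.4k,\qquad\sum_{x\in\Fp}|f(x+1)-f(x)|=\frac{2\lambda(\ell)}{\ell}\le2.2. \]
Call $x$ \emph{good} if $|f(x)-1_S(x)|\le0.2$. By the first bound, all but at most $22k$ points are good. Four good points in cyclic order cannot lie alternately inside and outside $S$, since the second sum would then be at least $4\cdot0.6=2.4$. So some interval $I$ contains exactly the same good points as $S$.
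\end{proof}

From now on $S=A\rplus B$, $|B|\le|A|$, and all degrees on $B$ are at most $\D$. Since $3\D\ge1+2\D$, in proving Theorems~\ref{thm:small} and~\ref{thm:main} we may assume that
\begin{equation}\label{eq:assume}
|S|\le|A|+|B|-2-2\D,
\end{equation}
and it suffices to show that $(A,B)$ is rectifiable. For $b\in B$, the set $A+b$ has at most $\D$ elements outside $S$. Hence $|S|\ge|A|-\D$, so $|B|\ge\D+2$. Moreover, \eqref{eq:two} gives
\begin{equation}\label{eq:BB}
\lambda_S(d)\le|S|-|A|+2\D\le|B|-2\qquad(d\in B-B).
\end{equation}
If $B$ is small enough, it can therefore serve as $X$ in Lemma~\ref{lem:interval}. Otherwise we shrink it first.

\begin{lemma}\label{lem:shrink}
Assume \eqref{eq:assume}. Let $0<\eta\le1/2000$ and $\mu=\min\{|B|,\eta|A|\}$, and suppose that $|A|\ge(20/\eta)^4\D$ and $p-|A|-|B|\ge1000\mu$. Then, after dilating, there is an interval $I$ with $|S\oplus I|\le22\mu$. In particular, the interval $J=\Fp\setminus I$ satisfies
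\begin{equation}\label{eq:J}
|S\cap J|\le22\mu\qquad\text{and}\qquad|J|\ge p-|A|-|B|-22\mu.
\end{equation}
\end{lemma}

\begin{proof}
We have $|S|\ge|A|/2\ge1000\mu$ and $p-|S|\ge1000\mu$. By Lemma~\ref{lem:interval}, it is enough to find $X$ with $2\le|X|\le\mu$ and $\lambda_S\le1.1(|X|-1)$ on $X-X$. If $|B|\le\eta|A|$, then $X=B$ works by \eqref{eq:BB}. So let $|B|>\eta|A|=\mu$, and put $m=\eta^2|A|/8$. Then $m^2\ge2500\D|A|$, and in particular $m\ge50\D$.

Consider the pairs of sets $U,V\subseteq\Fp$ for which $|U|+|V|=|A|+|B|$, $|V|\ge m$, and at most $\D|A|$ elements $(u,v)\in U\times V$ have $u+v\notin S$. One such pair is $(A,B)$. Choose one with $|V|$ minimal, so that $|V|\le|B|\le|A|\le|U|<p$. We claim that
\begin{equation}\label{eq:dyson}
|U\cap(V+e)|\ge m\quad\Longrightarrow\quad V+e\subseteq U.
\end{equation}
Indeed, let $U'=U\cup(V+e)$ and $V'=V\cap(U-e)$. Map $(u,v)\in U'\times V'$ to itself if $u\in U$, and to $(v+e,u-e)\in U\times(V\setminus V')$ otherwise. This is a sum-preserving injection into $U\times V$. So if $|V'|\ge m$, then $(U',V')$ is one of our pairs, and minimality forces $V'=V$. This proves \eqref{eq:dyson}.

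It follows that either $|U\cap(V+e)|<m$ for all $e$, or $|V\cap(V+d)|<m$ for all $d\ne0$. For if $e$ and $d$ were exceptions, then \eqref{eq:dyson} would place $V+e,\,V+e+d,\,V+e+2d,\dots$ in $U$ one after another, giving $U=\Fp$. The number of solutions of $u+v=u'+v'$ with $u,u'\in U$ and $v,v'\in V$ is
\[ E=\sum_e|U\cap(V+e)|^2=\sum_d|U\cap(U+d)|\,|V\cap(V+d)|. \]
Thus $E\le m|U||V|$ or $E\le|U||V|+m|U|^2$, and in both cases $E\le2m|U|^2$. On the other hand, at least $|U|(|V|-\D)$ pairs $(u,v)$ have their sum in $S$, and $|S|\le2|A|$. By the Cauchy--Schwarz inequality, $E\ge|U|^2(|V|-\D)^2/(2|A|)$. Therefore
\[ |V|\le\D+2\sqrt{m|A|}=\D+\eta|A|/\sqrt2\le\mu. \]

Finally, let $X=\{v\in V:|(U+v)\setminus S|\le|V|/50\}$. Then $|V\setminus X|\le50\D|A|/|V|\le|V|/50$, so $|X|\ge0.98|V|\ge2$. By \eqref{eq:two}, on $X-X$ we have
\[ \lambda_S\le|S|-|U|+|V|/25\le1.04|V|-2\le1.1(|X|-1).\qedhere \]
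\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
If $|A|<10^{19}\D$, then Lemma~\ref{lem:tiny} applies. Otherwise put $n=|B|$ and apply Lemma~\ref{lem:shrink} with $\eta=1/2000$. We show that $B$ lies in a short interval, and then that $A$ has a gap of the same length.

For $d\in B-B$, inequality \eqref{eq:BB} gives
\[ \min\{\|d\|,|I|,|J|\}=\lambda_I(d)\le|S|-|A|+2\D+22\mu. \]
The right side is at most $23n<|J|$. It is also less than $|S|-22\mu\le|I|$, because $2\D+44\mu<|A|$. Hence $\|d\|\le23n<p/4$ on $B-B$. After a translation, $0\in B\subseteq[0,\ell]$ with $\ell=23n$.

As $0\in B$, we have $|A\setminus S|\le\D\le n$, so $|(A\cup S)\cap J|\le23n$. Put $L=4\D\ell$ in case (i), and $L=5\ell$ in case (ii). By \eqref{eq:J} we have $|J|\ge46L$. So some interval $W$ of $L$ points satisfies
\[ |(A\cup S)\cap W|\le n/2. \]
Translate $A$ and $S$ together so that $W=[0,L)$. If $A$ misses an interval of $\ell$ points, then a translate of $A$ lies in $[0,p-1-\ell]$, and $(A,B)$ is rectifiable. Suppose instead that $A$ meets every such interval.

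\textbf{Case (i).} The interval $[0,L-\ell)$ contains at least $4\D-1>2\D$ elements $a\in A$. Each has $a+B\subseteq W$, so $a+b\notin S$ for at least $n/2$ elements $b\in B$. This gives $|\R|>\D n$, a contradiction.

\textbf{Case (ii).} Choose $a\in A\cap[\ell,2\ell)$ and $a'\in A\cap[3\ell,4\ell)$. The sets $a+B$ and $a'+B$ are disjoint subsets of $[\ell,5\ell)$. By the degree bound on $A$, together they contain at least $2(n-\D)$ elements $s\in S$. Each such $s$ has $s-B\subseteq W$, so $s\notin A+b$ for at least half of the elements $b\in B$. By averaging, some $b$ has $|S\setminus(A+b)|\ge n-\D$. Then $|S|\ge(|A|-\D)+(n-\D)$, contradicting \eqref{eq:assume}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Exchanging the sets if necessary, we may assume $|B|\le|A|$. By Lemma~\ref{lem:tiny} we may assume $|A|\ge\beta\D$. Put $\rho=10^{-5}\eps p$. By Theorem~\ref{thm:small}(ii) we may also assume $|B|>10\rho$. Apply Lemma~\ref{lem:shrink} with $\eta=10^{-7}\eps^2$, noting that $(20/\eta)^4\le\beta$, $\mu\le\eta p$ and $1\le\D\le\eta p\le\rho/100$. By \eqref{eq:J},
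\[ |J|\ge p-|A|-|B|-\rho\ge\eps p/2\qquad\text{and}\qquad|A\cap(J-b)|\le22\mu+\D\le23\eta p\quad(b\in B). \]

Take a minimal subfamily of the intervals $J-b$ whose union is $J-B$. Among three intervals with a common point, one is covered by the other two. So the subfamily covers each point at most twice, and has at most $2p/|J|\le4/\eps$ members. Hence $|A\cap(J-B)|\le92\eta p/\eps\le\rho$, and
\[ |J-B|\le p-|A|+\rho\le|B|+|J|+2\rho. \]
Since $|A|>\rho$, the set $J-B$ is not all of $\Fp$. Suppose that it consists of $r$ maximal intervals. One with $z$ points contains only $z-|J|+1$ translates of $J$, so $|J-B|\ge|B|+r(|J|-1)$. As $|J|>2\rho+2$, we must have $r=1$. It follows that $B$ lies in an interval of $|J-B|-|J|+1\le|B|+3\rho$ points.

The degrees on $A$ are also at most $\D$, and $|B|>\rho$. So the same argument, with the same $J$, puts $A$ in an interval of at most $|A|+3\rho$ points. Since $|A|+|B|+6\rho<p$, the pair $(A,B)$ is rectifiable.
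\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (i), take $c=16^{10^{19}}$ and use Theorem~\ref{thm:small}(i). For (ii), assume $|B|\le|A|$ and use Theorem~\ref{thm:main} with $\D=1$. If $|A|\le p/4$, take $\eps=1/2$. Otherwise take $\eps=10^5p^{-1/8}$, for which $\beta=10^{-6}p\le|A|$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

We have not tried to optimize the constants. The method needs a long interval that is almost free of restricted sums, so it does not settle Conjecture~\ref{conj:lev} when $|A|+|B|$ is very close to $p$. Nor does it reach the value $c=2$ that \cite{Ouy25} conjectures for Corollary~\ref{cor}(i).

{\small
\begin{thebibliography}{ANR96}

\bibitem[ANR96]{ANR96}
N. Alon, M. B. Nathanson and I. Z. Ruzsa, The polynomial method and restricted sums of congruence classes, \emph{J. Number Theory} 56 (1996), 404--417.

\bibitem[BLT22]{BLT22}
B. Bollob\'as, I. Leader and M. Tiba, Large sumsets from small subsets, arXiv:2204.07559.

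\bibitem[DH94]{DH94}
J. A. Dias da Silva and Y. O. Hamidoune, Cyclic spaces for Grassmann derivatives and additive theory, \emph{Bull. London Math. Soc.} 26 (1994), 140--146.

\bibitem[EH64]{EH64}
P. Erd\H{o}s and H. Heilbronn, On the addition of residue classes mod $p$, \emph{Acta Arith.} 9 (1964), 149--159.

\bibitem[GR06]{GR06}
B. Green and I. Z. Ruzsa, Sets with small sumset and rectification, \emph{Bull. London Math. Soc.} 38 (2006), 43--52.

\bibitem[Lev00]{Lev00}
V. F. Lev, Restricted set addition in groups, II. A generalization of the Erd\H{o}s--Heilbronn conjecture, \emph{Electron. J. Combin.} 7 (2000), R4.

\bibitem[Lev09]{Lev09}
V. F. Lev, Translation invariance in groups of prime order, arXiv:0912.0721.

\bibitem[Ouy25]{Ouy25}
M. Ouyang, On restricted sumsets with bounded degree relations, arXiv:2503.09121.

\bibitem[Pol74]{Pol74}
J. M. Pollard, A generalisation of the theorem of Cauchy and Davenport, \emph{J. London Math. Soc.} (2) 8 (1974), 460--462.

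\bibitem[Tao17]{Tao17}
T. Tao, An inverse theorem for an inequality of Kneser, arXiv:1711.04337.

\end{thebibliography}
}

\end{document}
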